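\documentclass[twocolumn,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\intg}[1]{\big[\!\big[#1\big]\!\big]}

\begin{document}
\title{Exact results for the correlation contribution to biexciton binding
and exciton addition energies in quantum dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calculations on particular quantum dots find that the biexciton is bound, and
that the binding comes mostly from correlation. We determine conditions under
which this is a theorem, and extend it to any number $N$ of excitons.
(1) If electron and hole are mirror images with $D$-fold spin or valley
degeneracy, the exciton addition energy is strictly negative for every $N$ that
is not a multiple of $D$, while its mean-field value is exactly zero. This holds
for every size, shape and interaction strength.
(2) For any mass ratio, in a small dot whose electrons and holes have the same
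orbitals, we obtain the low-lying multi-exciton multiplets of a shell in closed
form. Two explicit sums over the complete orbital basis fix all addition
energies and spin splittings within the shell. The addition energy is negative
at every odd $N$, except possibly in an exactly half-filled degenerate shell.
(3) Infinite barriers have been thought to guarantee a bound biexciton. They do
so for all shapes if and only if the two masses are equal. For any other mass
ratio we construct hard-wall dots whose biexciton binding energy is arbitrarily
negative.
\end{abstract}
\maketitle

\section{Introduction: What fixes the sign of biexciton and multi-exciton
shifts}

Single-dot spectra show how the energy needed to create an exciton depends on
the excitons already present. Let $E_N$ be the ground-state energy of a dot with
$N$ electrons and $N$ holes. We study two quantities.

\paragraph*{(i) Exciton addition energies.}
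With the charging energy $W_N=E_N-E_{N-1}$, the addition energy is
\begin{equation}
\Delta_N=W_{N+1}-W_N=E_{N+1}+E_{N-1}-2E_N .
\end{equation}
It is negative when exciton $N+1$ costs less than exciton $N$.

\paragraph*{(ii) Biexciton binding energy.}
This is $\Delta_{XX}=-\Delta_1$. The biexciton is called bound when
$\Delta_{XX}>0$.

Shumway, Franceschetti and Zunger\cite{SFZ} separated these energies into
first-order perturbation theory (PT), a self-consistency correction that
completes the mean-field (MF) value, and correlation. For a spherical model dot,
quantum Monte Carlo gave $\Delta_{XX}=6.2$~meV, made up of $-0.6$~meV from the
mean field and $6.8$~meV from correlation. Configuration interaction (CI) with
all bound states recovered about 65\% of this. They concluded that biexciton
binding is typically positive and nearly all correlation. They also found a
range of small radii in which it is negative.

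Two general arguments bear on these findings.

(a) With infinite barriers, electrons and holes have the same orbitals and the
first-order contribution to $\Delta_{XX}$ cancels. The second-order term is
positive, and numerical work on spheres finds binding at all sizes
studied.\cite{Banyai,Takagahara,Hu} Combescot and Dupertuis\cite{CD} traced
antibinding to charge separation, and argued that with infinite barriers the
two-pair energy always stays below twice the one-pair energy.

(b) Within one degenerate shell, a ``hidden symmetry'' makes the first-order
addition energies vanish.\cite{Wojs,Hawrylak} Baer, Gartner and
Jahnke\cite{Baer} showed that it survives a frozen core, and noted that higher
shells spoil it. The deviations have been computed by CI for particular
dots.\cite{Hawrylak,Sheng}

Argument (a) is perturbative and concerns $N=1$. Argument (b) gives zero, and so
leaves the sign undecided. We go beyond both with three results, summarized in
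Table~\ref{tab}.

(1) In a dot with mirror electron and hole bands and $D$-fold degeneracy,
$\Delta_N<0$ whenever $D$ does not divide $N$, and correlation supplies exactly
all of it (Theorem~1). No expansion or finite basis is used.

(2) For any mass ratio, the correlation energy that breaks hidden symmetry in a
small dot is an explicit quadratic function of the shell occupation and spin
(Theorem~2).

(3) The claim that infinite barriers always bind the biexciton is false for
every mass ratio other than one (Theorem~3).

\begin{table}
\caption{Signs established here for twofold spin degeneracy. The last three
rows refer to hard walls.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Bands & Shape & Size & Result\\
\colrule
Mirror & any & any & $\Delta_N<0$, odd $N$\\
Any masses & fixed & small & $\Delta_N<0$, odd $N$\footnote{For the shells
specified in Sec.~\ref{sec:small}, with one possible exception at half
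filling.}\\
$m_e\approx m_h$ & fixed & any & $\Delta_{XX}\ge{\rm const}>0$\\
$m_e\ne m_h$ & stacked & tuned & $\Delta_{XX}\to-\infty$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Methods of Analysis}

We set $\hbar=e^2/\epsilon=1$. The Hamiltonian is the sum of single-particle
operators $H_e$ and $H_h$ and the Coulomb interaction
$V_C=\sum_{i<j}q_iq_j/|x_i-x_j|$, with $q_i=\pm1$. As in the single-band model
of Ref.~\onlinecite{SFZ}, there is no electron-hole exchange. We write
\[
J(\rho,\rho')=\iint\frac{\rho(x)\rho'(y)}{|x-y|}\,dx\,dy .
\]

Each carrier has one of $D$ degenerate flavors, with $D=2$ for spin alone. A
\emph{species} is a choice of charge and flavor. Every $U(D)$ multiplet of $N$
carriers has a member whose flavor populations differ by at most one. We may
therefore compute $E_N$ in this \emph{balanced sector}. For $N=\kappa D+j$ with
$0\le j\le D$, it has $j$ flavors with $\kappa+1$ electron-hole pairs and $D-j$
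flavors with $\kappa$ pairs.

We consider two classes of dots.

\paragraph*{Mirror dots.}
Here $H_h=H_e^*$, the complex conjugate. The operator $H_e$ is self-adjoint and
bounded below, and may act on multi-component envelopes. We require only that
for each $\eta>0$ there be a $C$ such that, for all $y$,
\[
\int\frac{|\psi(x)|^2}{|x-y|}\,dx\le\eta\langle\psi|H_e|\psi\rangle
+C\|\psi\|^2 .
\]
Finite or infinite barriers, anisotropic masses and orbital magnetic fields are
allowed.

\paragraph*{Matched dots.}
Here $D=2$ and the masses are arbitrary, but the orbitals coincide. Let
$a=1/2m_e$ and $b=1/2m_h$, and measure positions in units of the dot size $R$.
Then $H_e=aR^{-2}\hat h$ and $H_h=bR^{-2}\hat h$, where $\hat h=-\nabla^2+V$ has
Dirichlet conditions on a domain $\Omega$ and a discrete spectrum, and $V\ge0$
is locally bounded. All hard-wall dots are matched, and so are parabolic dots
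with equal oscillator lengths. The bulk exciton Rydberg is $E_R=1/[4(a+b)]$.

\subsection{Uncorrelated methods: the mean field}

We define the mean-field energy by minimizing over products of Slater
determinants, one for each species of the balanced sector. If the determinants
have density matrices $\varrho_s$ and total charge density $q$, the energy is
\begin{align}
&\sum_s F(\varrho_s)+\tfrac12J(q,q),\nonumber\\
&F(\varrho_s)=\tr H_s\varrho_s-\frac12\iint
\frac{|\varrho_s(x,y)|^2}{|x-y|}\,dx\,dy .
\end{align}
In a mirror dot, the infimum $F_n$ of $F$ over $n$-particle determinants is the
same for electrons and holes. The term $J(q,q)$ is nonnegative, and it vanishes
when each hole determinant is the conjugate of the electron determinant. Hence
\begin{equation}
\label{eq:mf}
E^{\rm MF}_{\kappa D+j}=2\,[\,jF_{\kappa+1}+(D-j)F_\kappa\,],\qquad 0\le j\le D.
\end{equation}
The same formula holds in PT, with $F$ restricted to determinants made of the
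lowest fixed orbitals.

\subsection{Correlated methods: a reflection inequality}

Our first tool is spin-reflection positivity,\cite{Lieb} through the
singular-value argument of Kennedy, Lieb and Shastry.\cite{KLS} It has been used
by Tian and Tang\cite{Tian} to prove the parity effect in superconducting
grains. Related inequalities were derived by Chen, Lee and Sch\"afer\cite{Chen}
for light nuclei, and by Lee\cite{Lee} for lattice fermions with a
negative-definite interaction. The Coulomb interaction is not of that type. We
therefore combine the reflection with charge conjugation, as is done in QCD mass
inequalities.\cite{Nussinov} The non-strict part of Lemma~1 is the electron-hole
counterpart of these results. Strictness needs a further argument, and it is
strictness that separates the exact answer from the mean-field one.

Label a ball by $k=(z,r)$, its center and radius, and let $f_k$ be its indicator
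function. The Fefferman--de la Llave formula\cite{FdL} reads
\begin{equation}
\label{eq:fdl}
\frac1{|x-y|}=\int d\nu\,f_k(x)f_k(y),\qquad d\nu=\frac{dz\,dr}{\pi r^5}.
\end{equation}
A \emph{cluster} $A$ is a set of $|A|$ carriers in a mirror dot, antisymmetrized
within each species. It has a Hamiltonian $H_A$, and
$Q^A_k=\sum_iq_if_k(x_i)$ is its net charge in the ball $k$. Interchanging
electrons and holes gives the cluster $\bar B$ from $B$, with
$H_{\bar B}=H_B^*$ and charge $-Q_k^B$. Let $\mathcal E(A,B)$ be the lowest
energy of $A$ together with $\bar B$, the two having no species in common.

\medskip\noindent\textbf{Lemma 1.}
\emph{One has $2\mathcal E(A,B)\ge\mathcal E(A,A)+\mathcal E(B,B)$. The
inequality is strict if $|A|\ne|B|$ and $\mathcal E(A,B)$ is an eigenvalue.}

\medskip\noindent\emph{Proof.}
Regard a normalized wave function as the kernel of a Hilbert--Schmidt operator
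$\Psi$ from the state space of $B$ to that of $A$. By Eq.~(\ref{eq:fdl}) its
energy is
\begin{align}
\mathcal F_{AB}(\Psi)={}&\tr\Psi^\dagger H_A\Psi+\tr\Psi H_B\Psi^\dagger
\nonumber\\
&-\int d\nu\,\tr\Psi^\dagger Q^A_k\Psi Q^B_k .
\label{eq:form}
\end{align}
Since $f_k\ge0$, the integral converges absolutely whenever the first two terms
are finite.

Write $\Psi=\sum_is_i|u_i\rangle\langle v_i|$ with $s_i>0$ and orthonormal
$u_i$, $v_i$. Define the normalized states
\[
\Psi_L=\sum_is_i|u_i\rangle\langle u_i|,\qquad
\Psi_R=\sum_is_i|v_i\rangle\langle v_i| .
\]
Put $A^k_{ij}=\langle u_i|Q_k^A|u_j\rangle$ and
$B^k_{ij}=\langle v_i|Q_k^B|v_j\rangle$. The last trace in Eq.~(\ref{eq:form})
equals $\sum_{ij}s_is_j\operatorname{Re}(A^k_{ij}B^{k*}_{ij})$. The first two
terms cancel in the combination
\begin{multline}
\label{eq:square}
2\mathcal F_{AB}(\Psi)-\mathcal F_{AA}(\Psi_L)-\mathcal F_{BB}(\Psi_R)\\
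=\int d\nu\sum_{ij}s_is_j\,|A^k_{ij}-B^k_{ij}|^2\ \ge0 .
\end{multline}
The inequality follows from the variational principle.

Suppose now that equality holds and that $\Psi$ is a ground state. Then $\Psi_L$
and $\Psi_R$ are ground states too, and $A^k_{ij}=B^k_{ij}$ for almost every $k$.

We first show that $Q_k^A$ preserves the null space of $\Psi_L$. Add a constant
to $H_A$ so that $H_A\ge1$ and $\mathcal E(A,A)>0$. If $\Psi_Lv=0$, set
\[
T=\int_0^\infty e^{-tH_A}|v\rangle\langle v|e^{-tH_A}\,dt .
\]
Then $T\ge0$ and $H_AT+TH_A=|v\rangle\langle v|$, so $T$ has finite energy.
Testing the eigenvalue equation of $\Psi_L$ against $T$ gives
\[
\langle v|\Psi_L|v\rangle=\int d\nu\,\tr TQ^A_k\Psi_LQ^A_k
+\mathcal E(A,A)\tr T\Psi_L .
\]
The left side is zero and both terms on the right are nonnegative. Thus
$\Psi_L^{1/2}Q^A_ke^{-tH_A}v=0$ for almost every $k$ and, by continuity, all
$t\ge0$. In particular $\Psi_LQ_k^Av=0$. Applying this to a countable dense set
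of null vectors shows that $Q^A_k$ commutes with the projection onto the span of
the $u_i$, for almost every $k$. The same holds for $Q^B_k$ and the $v_i$.

It follows that $U=\sum_i|u_i\rangle\langle v_i|$ satisfies $Q^A_kU=UQ^B_k$, and
hence $(Q^A_k)^2U=U(Q^B_k)^2$. Small balls count the carriers: whenever their
positions are distinct,
\[
\lim_{r\to0}\frac{3}{4\pi r^3}\int dz\,(Q^A_{z,r})^2=|A| .
\]
The expression under the limit is at most $|A|^2$, so the convergence is strong.
We obtain $|A|\,U=|B|\,U$. Since $U\neq0$, this forces $|A|=|B|$.
\hfill$\square$

\section{Application of reflection to mirror dots of any size}

\noindent\textbf{Theorem 1.}
\emph{In a mirror dot with $D$ flavors, let $N$ not be a multiple of $D$. Then
\begin{equation}
\Delta_N^{\rm PT}=\Delta_N^{\rm MF}=0,\qquad\Delta_N\le0 .
\end{equation}
If $E_N$ is an eigenvalue, as it always is for a bounded hard-wall dot, then
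$\Delta_N<0$.}

\medskip\noindent\emph{Proof.}
Write $N=\kappa D+j$ with $0<j<D$. Equation~(\ref{eq:mf}) is linear in $j$,
which gives the uncorrelated values.

In the balanced sector, select one flavor with $\kappa+1$ pairs and one with
$\kappa$ pairs. Call the other $D-2$ flavors spectators. Let $A$ consist of
$\kappa+1$ pairs of one flavor and all spectator electrons. Let $B$ consist of
$\kappa$ pairs of one flavor and all spectator electrons. Then $\bar B$ contains
$\kappa$ pairs and all spectator holes, so $\mathcal E(A,B)=E_N$. In the same
way $\mathcal E(A,A)=E_{N+1}$ and $\mathcal E(B,B)=E_{N-1}$. Since $|A|=|B|+2$,
Lemma~1 applies. \hfill$\square$

\medskip
The charging energies therefore decrease strictly within each block of $D$
excitons,
\begin{equation}
W_{\kappa D+1}>W_{\kappa D+2}>\dots>W_{\kappa D+D},
\end{equation}
provided the dot binds these states. For $D=2$, the ground-state transition of
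each even exciton lies to the red of the preceding one. The case $N=1$ is
biexciton binding. The restriction on $N$ is needed, since at a closed shell of
a small dot $\Delta_N$ is of the order of the level spacing and is positive.

\section{Application of a size expansion to dots with any mass ratio}
\label{sec:small}

For a matched dot the Hamiltonian is $R^{-2}(H_0+RV_C)$, where $H_0$ is the sum
of the operators $a\hat h$ and $b\hat h$. By Hardy's inequality $V_C$ is an
analytic perturbation.\cite{Kato} Second-order perturbation theory therefore
gives the exact energies up to $O(R)$.

Choose real orbitals $\phi_\alpha$ with eigenvalues $\varepsilon_\alpha$. Fix
one level, the \emph{shell}, with orbitals $m=1,\dots,g$. We measure
$\varepsilon_\alpha$ from it, which changes $E_N$ only by a term linear in $N$.
Core orbitals $i$ lie below the shell and hold $N_c$ excitons. Outer orbitals
$p$ lie above it. We take $N=N_c+n$ with $0\le n\le2g$.

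We assume that the symmetry group of the dot acts irreducibly on the shell, and
that the products $\phi_m\phi_{m'}$ with $m\le m'$ are linearly independent.
This covers any nondegenerate level of any dot, and the doublets of an axially
symmetric dot. It also covers each $\ell$ multiplet of a sphere, because the
products of spherical harmonics contain every even angular momentum up to
$2\ell$.

\subsection{Multiplet energies}

Let $f^k_{\alpha\beta}=\int f_k\phi_\alpha\phi_\beta$. For $c=a,b$, define
$g\times g$ matrices depending on two balls $k,k'$ and on $\tau>0$:
\begin{align}
M^c_{mm'}&=\sum_pf^k_{mp}f^{k'}_{m'p}e^{-c\tau\varepsilon_p}
-\sum_if^{k'}_{mi}f^k_{m'i}e^{-c\tau|\varepsilon_i|},\nonumber\\
Z&=M^a+(M^b)^T .
\end{align}
Let $\intg{\cdots}$ denote $\int_0^\infty d\tau\int d\nu\int d\nu'$, applied
term by term to the orbital sums. We set
\begin{equation}
X=\intg{(\tr Z)^2},\quad Y=\intg{\tr Z^2},\quad
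\gamma=\frac{Y-X/g}{g^2-1},
\end{equation}
with $\gamma=0$ if $g=1$. Each term of $X$ or $Y$ is a product of two Coulomb
integrals over an energy denominator. For example,
\begin{equation}
\label{eq:X}
X=\sum_{mm'}\sum_{\beta\beta'}\sum_{c,c'}
\frac{\operatorname{sgn}(\varepsilon_\beta\varepsilon_{\beta'})\,
J(\phi_m\phi_\beta,\phi_{m'}\phi_{\beta'})^2}
{c|\varepsilon_\beta|+c'|\varepsilon_{\beta'}|},
\end{equation}
where $\beta,\beta'$ run over all orbitals outside the shell. Both sums converge
absolutely, by Bessel's inequality and the finiteness of
$\iint\phi_m(x)^2\phi_{m'}(y)^2|x-y|^{-2}$.

\medskip\noindent\textbf{Theorem 2.}
\emph{For small $R$, the lowest states with $N_c+n$ excitons have equal electron
and hole spins, $S_e=S_h=S$. There is one multiplet for each
$S\le\frac12\min(n,2g-n)$ with $2S\equiv n\pmod 2$. Its energy is
\begin{align}
E(n,S)={}&L(n)-\frac{X}{2g^2}\,n^2\nonumber\\
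&+\gamma\Big[S(S+1)+\frac{g+2}{4g}\,n^2\Big]+O(R),
\label{eq:law}
\end{align}
where $L$ is an affine function of $n$ with $R$-dependent coefficients. For all
masses, $X>0$.}

\medskip\noindent\emph{Proof.}
(i) \emph{First order.} This step is the hidden
symmetry,\cite{Wojs,Hawrylak,Baer} in the form needed below. For a $g\times g$
matrix $z$, let $G^e(z)=\sum_{mm'\sigma}z_{mm'}e^\dagger_{m\sigma}e_{m'\sigma}$,
and define $G^h(z)$ likewise for holes. The shell part of the charge in a ball
is $Q_k^{(0)}=G^e(f^k)-G^h(f^k)$.

The ground level of $H_0$ has a full core and empty outer orbitals. There $V_C$
reduces to $\frac12\int d\nu\,(Q^{(0)}_k)^2$, a one-body term and a constant.
The Hartree potentials of the electron and hole cores cancel. The remaining
one-body term is symmetric under the group of the dot, so it is proportional to
$n$.

The first-order energy is thus lowest on states with $Q_k^{(0)}\Psi=0$ for all
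$k$. By linear independence of the products, the $f^k$ span all real symmetric
matrices. Their commutators span the antisymmetric ones. The condition is
therefore equivalent to
\begin{equation}
\label{eq:singlet}
G^h(z)\Psi=G^e(z^T)\Psi\quad\text{for all }z .
\end{equation}
These states are the singlets of $U(g)$, with the holes in the dual
representation.

The states of $n$ electrons in the shell contain, for each allowed $S$, one
irreducible representation of $U(g)$, with a two-column Young diagram. Its
quadratic Casimir is
\begin{equation}
\label{eq:cas}
C_2=n(g+2)-\tfrac12n^2-2S(S+1).
\end{equation}
A singlet must pair equal diagrams. This gives the stated multiplets, whose
first-order energy is affine in $n$ and independent of $S$. Each multiplet
occurs once, so its second-order shift is an expectation value.

(ii) \emph{Second order.} Call a carrier in an outer orbital, or a vacancy in
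the core, a \emph{quantum}. A quantum $\xi$ in orbital $\beta$ is created by
$C^\dagger_\xi$ and costs $\omega_\xi=c|\varepsilon_\beta|$, with $c=a$ for
electrons and $c=b$ for holes.

Normal order $V_C$ with respect to the filled core. On a state without quanta
its quartic part acts as
\[
\tfrac12\int d\nu\,:\!\big(Q_k^{(0)}+Q_k^{(1)}+Q_k^{(2)}\big)^2\!:\ ,
\]
where $Q^{(j)}_k$ creates $j$ quanta and contains $2-j$ shell operators. The
rest of $V_C$ is bilinear or constant. We have
$Q^{(1)}_k=\sum_\xi C_\xi^\dagger B_{k\xi}$. Here $B_{k\xi}$ is
$\pm\sum_mf^k_{m\beta}$ times a shell annihilation operator if $\beta$ is outer,
or a shell creation operator if $\beta$ is in the core.

In the cross terms containing $Q^{(0)}_k$, move that factor to the right, where
it annihilates $\Psi$. At most a bilinear term remains. The part of $V_C\Psi$
that contains quanta then consists of terms with one or three quanta and one
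shell operator, terms with two or four quanta and no shell operator, and the
term
\[
-\tfrac12\sum_{\xi\xi'}C^\dagger_\xi C^\dagger_{\xi'}
\int d\nu\,:\!B_{k\xi}B_{k\xi'}\!:\Psi .
\]
States with different numbers of quanta are orthogonal. Let $\simeq$ denote
equality up to terms at most bilinear in shell operators. The second-order
effective Hamiltonian is then
\begin{align}
H^{(2)}&\simeq-\frac12\sum_{\xi\xi'}\iint d\nu\,d\nu'\,
\frac{B^\dagger_{k\xi'}B^\dagger_{k\xi}B_{k'\xi}B_{k'\xi'}}
{\omega_\xi+\omega_{\xi'}}\nonumber\\
&\simeq-\tfrac12\intg{\big(G^e(M^a)+G^h(M^b)\big)^2}.
\end{align}
In the second line we wrote the denominator as an integral over $\tau$ and used
\[
\sum_\xi e^{-\tau\omega_\xi}B^\dagger_{k\xi}B_{k'\xi}
=G^e(M^a)+G^h(M^b)+{\rm const}.
\]

(iii) \emph{Evaluation.} In a singlet, the reduced state of either carrier type
is $U(g)$ invariant. The omitted bilinear terms conserve both particle numbers
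and spins, and their coefficients do not depend on $n$. Their expectation is
therefore affine in $n$ and independent of $S$.

By Eq.~(\ref{eq:singlet}), applied to both bra and ket, the square may be
replaced by $G^e(Z)^2$. Splitting $Z$ into its trace and its traceless part,
invariance gives
\[
\langle G^e(Z)^2\rangle=\frac{n^2}{g^2}(\tr Z)^2
+\frac{C_2-n^2/g}{g^2-1}\Big[\tr Z^2-\frac{(\tr Z)^2}{g}\Big].
\]
The second term is absent for $g=1$. Inserting Eq.~(\ref{eq:cas}) yields
Eq.~(\ref{eq:law}).

(iv) \emph{Positivity.} Truncating the orbital sum makes $X$ the integral of a
square. By Fatou's lemma, $X$ is at least the integral of the full $(\tr Z)^2$.
If $X=0$, continuity gives $\tr Z=0$ for all $k,k',\tau$. Take $k=k'$. The core
is finite, so all sufficiently large exponents in $\tr Z$ have coefficients that
are sums of squares $(f^k_{mp})^2$. Uniqueness of Dirichlet series makes these
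vanish for every ball. Then $\phi_m\phi_p\equiv0$ for all but finitely many $p$,
which contradicts completeness of the orbitals. \hfill$\square$

\subsection{Addition energies}

For $\gamma>0$ the ground state has the smallest allowed spin, and for
$\gamma<0$ the largest. Taking second differences in Eq.~(\ref{eq:law}), we find
for $0<n<2g$
\begin{equation}
\label{eq:add}
\lim_{R\to0}\Delta_N=
\begin{cases}
-\dfrac X{g^2}-\Big(1-\dfrac1g\Big)\gamma,&\gamma\ge0,\ n\text{ odd},\\[7pt]
-\dfrac X{g^2}+\Big(2+\dfrac1g\Big)\gamma,&\gamma\ge0,\ n\text{ even},\\[7pt]
-\dfrac X{g^2}-\Big(1+\dfrac1g\Big)|\gamma|,&\gamma<0,\ n\ne g,\\[7pt]
-Y/g,&\gamma<0,\ n=g .
\end{cases}
\end{equation}
Equation~(\ref{eq:add}) has three consequences.

(i) At odd $N$ the limit is at most $-X/g^2<0$, for any mass ratio. The only
possible exception is a half-filled shell with odd $g\ge3$ and $\gamma<0$, where
the sign is that of $-Y$. There is no exception for nondegenerate levels or
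axial doublets.

(ii) Inside a shell the limiting addition energies take at most two values, and
they do not depend on the size of the dot. They arise entirely from intermediate
states with two quanta.

(iii) For $a=b$ the matrix $Z$ is real and symmetric, so $\gamma\ge0$. The odd
addition energies are then all negative, as Theorem~1 requires.

For the lowest level, Eq.~(\ref{eq:add}) reduces to the known second-order
result $\Delta_{XX}\to X$.\cite{Banyai,Hu,CD} Combined with Theorem~1, it gives
a bound that is uniform in size.

\medskip\noindent\textbf{Corollary.}
\emph{Fix a bounded connected hard-wall shape. There are a constant $c_0>0$ and
an open interval of mass ratios containing $1$ on which
$\Delta_{XX}\ge c_0E_R$ for all $R$.}

\medskip\noindent\emph{Proof.}
Keep $a+b$ fixed. As $R\to0$, $\Delta_{XX}\to X>0$, uniformly for $a$ near $b$.
For large $R$, use $E_1\ge-E_R$ and the fact that the bulk biexciton is bound at
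$a=b$.\cite{Ore} A fixed, compactly supported trial function then has energy
below $-2E_R$, uniformly for $a$ near $b$, and it fits into every sufficiently
large dot. On the remaining compact range of $R$, use Theorem~1 and continuity
of $E_1$ and $E_2$ in $(a,b,R)$. \hfill$\square$

\section{Application to a stacked hard-wall dot with an unbound biexciton}

No interval of mass ratios works for all shapes at once.

\medskip\noindent\textbf{Theorem 3.}
\emph{Let $m_e\ne m_h$ and $C>0$. There is a bounded connected hard-wall dot
with $\Delta_{XX}<-CE_R$.}

\medskip\noindent\emph{Proof.}
(i) \emph{A two-level model.} Give each carrier two levels, with Pauli matrices
$\sigma_x,\sigma_z$ and upper-level occupation $\hat n=(1-\sigma_z)/2$. For one
pair let $P=\hat n_e-\hat n_h$ and
\[
K=\tfrac a2(1-\sigma_x^e)+\hat n_e+\tfrac b2(1-\sigma^h_x)+\hat n_h
+\tfrac\theta2P^2 .
\]
For two pairs take $K_1+K_2+\theta P_1P_2$. At $\theta=0$ the carriers are
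independent, the ground states are nondegenerate, and
\[
\langle P\rangle=\tfrac12\big[(1+b^2)^{-1/2}-(1+a^2)^{-1/2}\big]\ne0 .
\]
The binding energy of this model is therefore
\begin{equation}
\label{eq:model}
\Delta_{\rm mod}=-\theta\langle P\rangle^2+O(\theta^2).
\end{equation}
It is negative for $0<\theta<\theta_0(a,b)$. We now realize the model with hard
walls.

(ii) \emph{Two boxes.} For $\Lambda=1+s>1$, let
\[
\Omega_0=(-1,1)^2\times(-w_0,0),\quad
\Omega_1=(-\Lambda,\Lambda)^2\times(0,w_1).
\]
Choose $w_1^{-2}=w_0^{-2}+(1-\Lambda^{-2})/2$, so that the ground states
$\chi_0$ and $\chi_1$ of the boxes have the same energy. Define
$J_{ij}=J(\chi_i^2,\chi_j^2)$ and
\[
\Gamma=\tfrac12(J_{00}-J_{11}),\qquad d=J_{00}+J_{11}-2J_{01}>0 .
\]

As $w_0\to0$, the $J_{ij}$ converge, by dominated convergence, to the Coulomb
integrals of two coplanar densities. These are
$\rho=\cos^2(\pi x/2)\cos^2(\pi y/2)$ on $(-1,1)^2$ and its dilate
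$\rho_\Lambda=\Lambda^{-2}\rho(\cdot/\Lambda)$. In this limit $J_{11}=J_{00}/\Lambda$,
so $\Gamma=sJ_{00}/2\Lambda$. The density $\rho$ is Lipschitz and the Coulomb
kernel is locally integrable in the plane, so
$d=J(\rho-\rho_\Lambda,\rho-\rho_\Lambda)=O(s^2)$. We can thus fix $s$, and then
$w_0$, so that $\Gamma>0$ and $\theta=d/\Gamma<\theta_0$.

(iii) \emph{A pinhole.} Join the boxes by removing a disk of radius $\eta$ from
their common wall, and let the upper height $w$ vary near $w_1$. As $\eta\to0$
and $w$ tends to a limit, the eigenvalues converge to those of the separate
boxes, and the eigenfunctions converge in $H^1$ along subsequences. Indeed,
states of the separate boxes are admissible trial functions. Conversely, any
weak $H^1$ limit of admissible functions has zero trace on the wall, because the
aperture shrinks to a point.

For fixed $w>w_1$ and small $\eta$, the ground state lies mostly in the upper
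box. For fixed $w<w_1$ it lies mostly in the lower one. The ground state is
nondegenerate and varies continuously with $w$. Hence there is a sequence
$\eta\to0$, $w\to w_1$ along which each box has weight exactly $\frac12$. Along
it, after a choice of sign,
\[
\phi_{1,2}\to(\chi_0\pm\chi_1)/\sqrt2,\qquad
0<\delta\equiv\varepsilon_2-\varepsilon_1\to0 ,
\]
while $\varepsilon_3-\varepsilon_1$ stays bounded away from zero.

(iv) \emph{The size.} Scale the dot by $R=\delta/\Gamma$. Hardy's inequality
bounds $V_C(H_0+1)^{-1/2}$ independently of the domain. Discarding all orbitals
above $\phi_2$ therefore changes the lowest eigenvalue of $H_0+RV_C$ by only
$O(R^2)=O(\delta^2)$.

In the basis $(\phi_1\pm\phi_2)/\sqrt2$ we have
$\hat h=\varepsilon_1+\delta(1-\sigma_x)/2$. Since $\chi_0\chi_1=0$, the Coulomb
interaction tends to a diagonal matrix. For one pair it is
\[
-J_{n_en_h}=-J_{00}+\Gamma(\hat n_e+\hat n_h)+\tfrac d2P^2 ,
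\]
and between two pairs it is $dP_1P_2$. In the balanced sector the four carriers
belong to different species, so there is no symmetry constraint. Up to a
constant per pair, $(H_0+RV_C)/\delta$ thus tends to the model of step (i). It
follows that
\[
\Delta_{XX}=\frac{\delta}{R^2}\,[\Delta_{\rm mod}+o(1)]
=\frac\Gamma R\,[\Delta_{\rm mod}+o(1)] .
\]
By Eq.~(\ref{eq:model}) this tends to $-\infty$. \hfill$\square$

\medskip
The mechanism is still charge separation, as proposed in Ref.~\onlinecite{CD}.
In any dot, a product of two exact excitons with opposite spins gives
$\Delta_{XX}\ge-J(q,q)$, where $q$ is the net charge density of one exciton.
Here, however, $q$ is not caused by leakage into a barrier. The orbitals are
identical and $\Delta_{XX}^{\rm PT}=0$. The Coulomb attraction favors the
narrower box, and the heavier carrier follows it more closely than the lighter
one. Because the two lowest levels are nearly degenerate, this effect outweighs
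correlation.

\section{Conclusion}

We have replaced the numerical observation that correlation binds the biexciton
by exact statements about all exciton numbers.
(1) In mirror dots, $\Delta_N$ is strictly negative unless $D$ divides $N$, and
its mean-field part is exactly zero.
(2) In small matched dots with any mass ratio, Eqs.~(\ref{eq:law}) and
(\ref{eq:add}) give the low-lying multiplets and addition energies of a whole
shell from two numbers, with no basis truncation.
(3) By Theorems~1 and 3, infinite barriers bind the biexciton in every shape if
and only if $m_e=m_h$.

These results have limits. They neglect electron-hole exchange and any
spin-orbit coupling that destroys the flavor symmetry. They do not determine the
sign for unequal masses at intermediate size or with unmatched finite barriers.
The reference dot of Ref.~\onlinecite{SFZ} is of that kind, and still requires a
numerical calculation. The dots of Theorem~3 are small and finely tuned, and we
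make no claim that they are typical. They show that any proof of binding for
unequal masses at all sizes must use the geometry of the dot. Whether convexity
is enough remains open.

\end{document}
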